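\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\add}{\opname{add}\nolimits}
\newcommand{\Hom}{\opname{Hom}\nolimits}
\newcommand{\Ext}{\opname{Ext}\nolimits}
\newcommand{\End}{\opname{End}\nolimits}
\newcommand{\den}{\operatorname{den}}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\ef}[2]{\langle #1,#2\rangle}

\begin{document}

\title[$\tau$-rigid modules and the Euler form]{On $\tau$-rigid modules and the Euler form for cluster-tilted algebras of tame type}
\author{Claude}
\date{Autonomous unpublished manuscript}

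\subjclass[2010]{16G20, 13F60}
\keywords{cluster-tilted algebra, $\tau$-rigid module, Euler form, torsion pair, denominator vector}

\begin{abstract}
Fu and Geng proved that an indecomposable $\tau$-rigid module over a cluster-tilted algebra of tame type is determined by its dimension vector. We give a short proof which takes place in the module category of one tame hereditary algebra. After an invertible change of coordinates, the dimension vector is a difference $\alpha-\beta$ of the classes of two rigid modules, and the Euler form is at most $1$ on $\alpha+\beta$. The parallelogram law then allows us to recover $\alpha$ and $\beta$, and these determine the module. The same method yields the weak denominator conjecture for cluster algebras of tame type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Every cluster monomial of a cluster algebra is a Laurent polynomial in any chosen cluster~\cite{FZ02}, and so has a {\it denominator vector}. The {\it denominator conjecture} of Fomin and Zelevinsky~\cite{FZ03} predicts that this vector determines the monomial. Its restriction to cluster variables is called the {\it weak denominator conjecture}.

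For an acyclic cluster algebra, the non-initial cluster variables are indexed by the indecomposable $\tau$-rigid modules over a cluster-tilted algebra~\cite{CK06,BMR07,AIR}, and denominator vectors are closely related to dimension vectors~\cite{CK06,BMR09,BM10}. One is thus led to ask whether these modules are determined by their dimension vectors. The answer is positive in finite type, by Geng and Peng~\cite{GP} and Ringel~\cite{Ri11}, and for cluster-concealed algebras, by Assem and Dupont~\cite{AD}. For algebras coming from triangulated surfaces, see~\cite{Y}.

The tame case was settled by Fu and Geng~\cite{FG}, and theirs is the only proof we know that covers all tame types. It is an induction on the number of regular summands of a cluster-tilting object, starting from the cluster-concealed case. It requires a description of the Iyama--Yoshino subfactors~\cite{IY} of tame cluster categories, the recognition theorem of Keller and Reiten~\cite{KR}, the connectedness of the exchange graph, and the classification of exchange compatible objects in~\cite{BMR09}.

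\subsection{Main results}
The aim of this note is to prove the two main theorems of~\cite{FG} without these tools. No mutation and no induction will be used.

\begin{theorem}[Theorem~\ref{t:dimension}]\label{t:intro-1}
Over a cluster-tilted algebra of tame type, two indecomposable $\tau$-rigid modules with the same dimension vector are isomorphic.
\end{theorem}

\begin{theorem}[Theorem~\ref{t:denominator}]\label{t:intro-2}
Let $Q$ be a connected acyclic extended Dynkin quiver, and fix any cluster of the cluster algebra $\ma(Q)$. Two cluster variables with the same denominator vector with respect to this cluster are equal.
\end{theorem}

Here is the idea. We may realize the cluster-tilting object as a tilting module $T$ over a tame hereditary algebra, and a $\tau$-rigid module by an indecomposable rigid module $M$. Let $\alpha$ be the class of the torsion part of $M$ and $\beta$ the class of the torsion-free part of $\tau^{-1}M$. To know the dimension vector of the $\tau$-rigid module is to know $\alpha-\beta$. We prove that the Euler form satisfies
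\[
q(\alpha)+q(\beta)+\ef{\beta}{\alpha}=1,
\]
which gives $q(\alpha+\beta)\leq 1$. Since $\alpha+\beta$ is known modulo $2$ and $q$ is positive semidefinite of corank one, few possibilities remain for $\alpha+\beta$, and the defect eliminates all but one.

The method is closest to that of Ringel~\cite{Ri11}. For a preprojective tilting module, he used the torsion pair to describe the dimension vectors of indecomposable modules as coordinatewise absolute values of roots, and he deduced the finite type case from the positivity of the quadratic form ({\it cf.} also Parsons~\cite{P} for type $A$). The idea of changing signs to obtain roots, and of comparing two such roots by positivity, is taken from there. Ringel points out that the separation of supports behind the absolute values fails when $T$ has a regular summand. Our contribution is the identity above, which allows regular summands, and the observation that a congruence modulo $2$ can replace the absolute values.

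Theorem~\ref{t:intro-1} needs only classical facts on hereditary algebras and the dictionary of Section~\ref{ss:cluster}. For Theorem~\ref{t:intro-2} we also use, as does~\cite{FG}, the denominator formula of Buan and Marsh~\cite{BM10}. No result of~\cite{FG} is used, and we do not reprove the description of subfactors given there.

Section~\ref{S:recollection} lists the facts we need. The identity is established in Section~\ref{S:torsion}. Theorems~\ref{t:intro-1} and~\ref{t:intro-2} are proved in Sections~\ref{S:dimension} and~\ref{S:denominator} respectively.

\subsection{Convention}
Throughout, $k$ is an algebraically closed field, $D$ is the $k$-duality, $Q$ is a connected acyclic extended Dynkin quiver with $n$ vertices, and $H=kQ$. Modules are finite-dimensional, and $\Hom$ and $\Ext$ without subscript are taken over $H$. The class of an $H$-module $A$ in $K=K_0(\mod H)\cong\Z^n$ is written $[A]$; we drop the brackets inside bilinear forms. The standard basis of $\Z^n$ is $e_1,\dots,e_n$.

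\section{Recollection on hereditary algebras and cluster categories}\label{S:recollection}

\subsection{Tame hereditary algebras}
The {\it Euler form} on $K$ is given by
\[
\ef{A}{B}=\dim\Hom(A,B)-\dim\Ext^1(A,B),\qquad q(v)=\ef{v}{v}.
\]
A module $A$ is {\it rigid} if $\Ext^1(A,A)=0$. Let $\delta$ be the minimal positive imaginary root and $\partial v=\ef{\delta}{v}=-\ef{v}{\delta}$ the {\it defect}. The following facts are standard ({\it cf.}~\cite{Ri84,CB,ASS}).

\begin{proposition}\label{p:tame}
\begin{itemize}
\item[(1)] We have $q\geq 0$, and $q(v)=0$ exactly when $v\in\Z\delta$. An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive.
\item[(2)] All maps from preinjective to preprojective or regular modules, from regular to preprojective modules, and between distinct tubes vanish. The preprojective component contains no injective module and no cycle of nonzero non-isomorphisms.
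\item[(3)] We have $\Ext^1(A,B)\cong D\Hom(B,\tau A)\cong D\Hom(\tau^{-1}B,A)$. If $B$ has no injective summand, then $\ef{\tau^{-1}B}{v}=-\ef{v}{B}$ for all $v\in K$.
\item[(4)] The regular modules form an abelian category whose indecomposable objects are uniserial. A tube of rank $r$ has $r$ quasi-simples, whose classes add up to $\delta$. An indecomposable module in it is rigid if and only if its quasi-length is less than $r$; its class is then smaller than $\delta$.
\item[(5)] An indecomposable rigid module has endomorphism ring $k$ and is determined by its class.
\end{itemize}
\end{proposition}

By (2) and (3), $\Ext^1(A,B)=0$ if $A$ is preprojective and $B$ is regular, or if $A$ has no preinjective summand and $B$ is preinjective.

\subsection{Tilting modules}\label{ss:tilting}
Let $T=T_1\oplus\dots\oplus T_n$ be a basic tilting module. We recall two facts from~\cite{HR} ({\it cf.} also~\cite{ASS}).

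First, every module $A$ has a canonical exact sequence $0\to tA\to A\to fA\to 0$, where $tA$ is {\it torsion}, that is $\Ext^1(T,tA)=0$, and $fA$ is {\it torsion-free}, that is $\Hom(T,fA)=0$. There are no nonzero maps from torsion to torsion-free modules. The sequence gives
\begin{equation}\label{e:coordinates}
\ef{T_i}{tA}=\dim\Hom(T_i,A),\qquad \ef{T_i}{fA}=-\dim\Ext^1(T_i,A).
\end{equation}

Second, the $[T_i]$ form a basis of $K$, and the matrix $E=(\ef{T_i}{T_j})$ is unitriangular for a suitable numbering. Hence
\[
\phi\colon K\to\Z^n,\qquad \phi(v)=(\ef{T_i}{v})_{i}
\]
is an isomorphism, and $s_i=\phi^{-1}(e_i)$ satisfies $q(s_i)=(E^{-1})_{ii}=1$.

\subsection{Cluster categories of tame type}\label{ss:cluster}
Let $\mc$ be the cluster category of $H$. Its suspension is $\tau$, and its indecomposable objects are the indecomposable regular modules and the objects $\tau^{j}P$, with $j\in\Z$ and $P$ indecomposable projective. By~\cite{BMRRT}, a module is rigid in $\mc$ if and only if it is rigid in $\mod H$, a basic cluster-tilting object is rigid with $n$ indecomposable summands, and for modules $A,B$ such that $B$ has no injective summand,
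\begin{equation}\label{e:hom}
\Hom_\mc(A,B)\cong\Hom(A,B)\oplus\Ext^1(A,\tau^{-1}B).
\end{equation}

A {\it cluster-tilted algebra of tame type} is an algebra $\Gamma=\End_\mc(T)^{op}$, where $T=T_1\oplus\dots\oplus T_n$ is a basic cluster-tilting object of such a category $\mc$. By~\cite{BMR07} and~\cite[Theorem 4.1]{AIR}, the indecomposable $\tau$-rigid $\Gamma$-modules are the modules $M_\Gamma=\Hom_\mc(T,M)$, where $M\in\mc$ is indecomposable, rigid and not in $\add\tau T$. The $i$-th entry of $\dimv M_\Gamma$ is $\dim\Hom_\mc(T_i,M)$.

Each of our theorems concerns $T$ and two such objects $M,N$. Apply the autoequivalence $\tau^{-m}$ to all three, for large $m$ ({\it cf.}~\cite[Section 3]{BM10}). Their indecomposable summands then become preprojective or regular modules. We may therefore work in the following setting, and do so from now on.
\begin{itemize}
\item[$\bullet$] $T$ is a tilting $H$-module without preinjective summands.
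\item[$\bullet$] $M$ and $N$ are indecomposable rigid $H$-modules, each preprojective or regular, with $M_\Gamma\neq0$ and $N_\Gamma\neq 0$.
\end{itemize}
The letter $P$ will denote an indecomposable preprojective summand of $T$. There is at least one, because the $[T_i]$ span $K$ and $\partial\neq0$.

\section{Torsion pairs and the Euler form}\label{S:torsion}

\subsection{Two classes attached to a rigid module}
Put
\[
\alpha_M=[tM],\qquad \beta_M=[f\tau^{-1}M].
\]
By~\eqref{e:coordinates} and~\eqref{e:hom},
\begin{equation}\label{e:dim}
\dimv M_\Gamma=\phi(\alpha_M-\beta_M).
\end{equation}
In particular, $\alpha_M$ and $\beta_M$ are not both zero.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(1)] $\ef{\alpha_M}{M}=q(\alpha_M)$ and $\ef{\tau^{-1}M}{\beta_M}=q(\beta_M)$.
\item[(2)] If $\gamma\in\{\alpha_M,\beta_M\}$ is nonzero, then $q(\gamma)\geq1$.
\item[(3)] The modules $tM$ and $f\tau^{-1}M$ have no preinjective summands. So each has defect at most $0$, with equality only if it is regular.
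\end{itemize}
\end{lemma}
\begin{proof}
Let $A$ be a rigid module. As $H$ is hereditary, the spaces $\Ext^1(tA,A)$, $\Ext^1(A,fA)$ and $\Ext^1(tA,fA)$ are quotients of $\Ext^1(A,A)=0$. Since also $\Hom(tA,fA)=0$, we get $\ef{tA}{fA}=0$ and embeddings
\[
\Ext^1(tA,tA)\hookrightarrow\Ext^1(tA,A)=0,\qquad \Ext^1(fA,fA)\hookrightarrow\Ext^1(A,fA)=0.
\]
Thus $tA$ and $fA$ are rigid ({\it cf.}~\cite[Lemma 4]{Ri11}). Taking $A=M$ and $A=\tau^{-1}M$ gives (1) and (2).

A preinjective module has no nonzero map to $M$, so it is not a summand of $tM$. It is torsion, so it is not a summand of $f\tau^{-1}M$. This proves (3).
\end{proof}

\subsection{The key identity}

\begin{proposition}\label{p:key}
Write $\alpha=\alpha_M$ and $\beta=\beta_M$.
\begin{itemize}
\item[(1)] We have $q(\alpha)+q(\beta)+\ef{\beta}{\alpha}=1$. Consequently, $q(\alpha+\beta)\leq1$.
\item[(2)] If $\alpha_N=\alpha$ and $\beta_N=\beta$, then $M\cong N$.
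\end{itemize}
\end{proposition}
\begin{proof}
Set $c=q(\alpha)+q(\beta)+\ef{\beta}{\alpha}$, and let $N$ be as in (2); the choice $N=M$ is allowed. By Proposition~\ref{p:tame}~(3) and Lemma~\ref{l:basic}~(1),
\begin{align*}
\ef{t\tau^{-1}N}{fM}&=\ef{[\tau^{-1}N]-\beta}{[M]-\alpha}\\
&=-\ef{M}{N}+\ef{\alpha}{N}+\ef{\tau^{-1}M}{\beta}+\ef{\beta}{\alpha}\\
&=-\ef{M}{N}+c.
\end{align*}
As $\Hom(t\tau^{-1}N,fM)=0$, this reads
\begin{equation}\label{e:key}
\ef{M}{N}=c+\dim\Ext^1(t\tau^{-1}N,fM).
\end{equation}

(1) The space $\Ext^1(\tau^{-1}M,M)\cong D\End(M)=k$ is spanned by the almost split sequence, and it maps onto $\Ext^1(t\tau^{-1}M,fM)$. If $\alpha\neq0$, then $M\to fM$ is not injective, so the pushout of the almost split sequence along this map splits. If $\beta\neq0$, then $t\tau^{-1}M\to\tau^{-1}M$ is not surjective, so the pullback splits. In either case $\Ext^1(t\tau^{-1}M,fM)=0$. Now~\eqref{e:key} with $N=M$ gives $c=\ef{M}{M}=1$. Hence
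\[
q(\alpha+\beta)=c+\ef{\alpha}{\beta}=1-\dim\Ext^1(tM,f\tau^{-1}M)\leq 1.
\]

(2) By~\eqref{e:key} and symmetry, $\ef{M}{N}\geq1$ and $\ef{N}{M}\geq 1$. So there are nonzero maps in both directions. If one of $M,N$ is preprojective, Proposition~\ref{p:tame}~(2) gives $M\cong N$. Otherwise both are regular, and
\[
q([M]-[N])=2-\ef{M}{N}-\ef{N}{M}\leq0,
\]
so $[M]-[N]\in\Z\delta$. Both classes are positive and smaller than $\delta$. They are therefore equal, and $M\cong N$.
\end{proof}

\section{Dimension vectors and parity}\label{S:dimension}

\subsection{The parallelogram law}

\begin{lemma}\label{l:parity}
Let $a,b\in K$ satisfy $a-b\in2K$ and $q(a)+q(b)\leq3$. Then one of $\frac{a-b}{2}$ and $\frac{a+b}{2}$ lies in $\Z\delta$.
\end{lemma}
\begin{proof}
The nonnegative integers $q(\frac{a-b}{2})$ and $q(\frac{a+b}{2})$ have sum $\frac12(q(a)+q(b))<2$. So one of them is zero.
\end{proof}

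\subsection{Dimension vectors of $\tau$-rigid modules}

\begin{theorem}\label{t:dimension}
Let $\Gamma$ be a cluster-tilted algebra of tame type. Two indecomposable $\tau$-rigid $\Gamma$-modules with the same dimension vector are isomorphic.
\end{theorem}
\begin{proof}
Let the two modules be $M_\Gamma$ and $N_\Gamma$, in the setting of Section~\ref{ss:cluster}. Write $(\alpha,\beta)=(\alpha_M,\beta_M)$ and $(\alpha',\beta')=(\alpha_N,\beta_N)$. By~\eqref{e:dim} we have $\alpha-\beta=\alpha'-\beta'$, so we may put
\[
u=\alpha-\alpha'=\beta-\beta',\qquad v=\alpha+\beta'=\alpha'+\beta.
\]
By Proposition~\ref{p:key}~(2), it suffices to show that $u=0$.

\smallskip
\noindent{\bf Step 1:} $u\in\Z\delta$. The vectors $\alpha+\beta$ and $\alpha'+\beta'$ have difference $2u$ and sum $2v$. By Proposition~\ref{p:key}~(1) and Lemma~\ref{l:parity}, $u$ or $v$ lies in $\Z\delta$. Suppose that $v$ does. Then $\partial v=0$, so $\alpha,\beta,\alpha',\beta'$ all have defect zero by Lemma~\ref{l:basic}~(3). Substituting $\beta=v-\alpha'$ and $\beta'=v-\alpha$ in Proposition~\ref{p:key}~(1) gives
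\[
q(\alpha)+q(\alpha')-\ef{\alpha'}{\alpha}=1=q(\alpha)+q(\alpha')-\ef{\alpha}{\alpha'}.
\]
Adding these two equations, we obtain
\[
q(\alpha)+q(\alpha')+q(u)=2.
\]
If $\alpha=0$, then $\beta'=v\in\Z\delta$, so $v=0$ by Lemma~\ref{l:basic}~(2). Then $\alpha'+\beta=0$ gives $\beta=0$, contrary to $M_\Gamma\neq0$. Thus $\alpha\neq 0$, and likewise $\alpha'\neq0$. It follows that $q(\alpha)\geq 1$ and $q(\alpha')\geq1$, whence $q(u)=0$.

\smallskip
\noindent{\bf Step 2:} $u=0$. Otherwise, after exchanging $M$ and $N$ if necessary, $u=m\delta$ with $m>0$. For every indecomposable preprojective summand $P$ of $T$, formula~\eqref{e:coordinates} gives
\[
\dim\Ext^1(P,\tau^{-1}N)=\dim\Ext^1(P,\tau^{-1}M)+m\ef{P}{\delta}>0,
\]
that is, $\Hom(\tau^{-1}N,\tau P)\neq0$. So $N$ is preprojective and is a proper predecessor of every such $P$. By Proposition~\ref{p:tame}~(2), no summand of $T$, preprojective or regular, has a nonzero map to $N$. Hence $\alpha'=0$ and $\alpha=m\delta$, which contradicts Lemma~\ref{l:basic}~(2).
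\end{proof}

\section{Denominator vectors for cluster algebras of tame type}\label{S:denominator}

\subsection{The formula of Buan and Marsh}
Let $\ma(Q)$ be the coefficient-free cluster algebra of $Q$. By~\cite{CK06}, there is a bijection $M\mapsto x_M$ from the indecomposable rigid objects of $\mc$ to the cluster variables, under which basic cluster-tilting objects correspond to clusters. Write the chosen cluster as $y_i=x_{\tau T_i}$, $1\leq i\leq n$. The denominator vector $\den(x)=(d_1,\dots,d_n)$ is defined by $x=F/\prod_i y_i^{d_i}$, where $F$ is a polynomial in the $y_i$ divisible by none of them. Thus $\den(y_i)=-e_i$.

Call $T_i$ {\it maximal} if it has quasi-length $r-1$ in a tube of rank $r\geq2$. The {\it wing} $\cw_{\tau T_i}$ consists of the indecomposable subquotients of $\tau T_i$ in its tube. For an indecomposable rigid object $L$, define $\varepsilon(L)\in\{0,1\}^n$ as follows: $\varepsilon_i(L)=1$ if and only if $T_i$ is maximal and $L$ lies in the tube of $T_i$ but not in $\cw_{\tau T_i}$.

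\begin{theorem}[{\cite[Theorem A]{BM10}}]\label{t:BM}
If $L\in\mc$ is indecomposable, rigid and not in $\add\tau T$, then $\den(x_L)=\dimv L_\Gamma-\varepsilon(L)$.
\end{theorem}

The right-hand side is unchanged when a power of $\tau$ is applied to both $T$ and $L$. So we may keep the setting of Section~\ref{ss:cluster}. Parts (1) and (2) of the next lemma are in~\cite[Section 4]{BM10}; we include the short proof.

\begin{lemma}\label{l:tube}
Let $T_i$ be maximal and let $L$ be an indecomposable rigid regular module.
\begin{itemize}
\item[(1)] $\dim\Hom_\mc(T_i,L)=2\varepsilon_i(L)$.
\item[(2)] If $\varepsilon_i(L)=1$, then $\varepsilon(L)=e_i$.
\item[(3)] If $\varepsilon_i(L)=1$, then $\Hom(P,L)\neq0$ for every indecomposable preprojective summand $P$ of $T$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S$ be the quasi-top of $T_i$. It is also the quasi-socle of $\tau^2T_i$, and it is the only quasi-simple of the tube not occurring in $\tau T_i$. Hence $\varepsilon_i(L)$ is the multiplicity of $S$ in $L$. Since $L$ is uniserial, and no longer than $T_i$ if it lies in the same tube, both $\Hom(T_i,L)$ and $\Hom(L,\tau^2T_i)\cong D\Ext^1(T_i,\tau^{-1}L)$ have dimension $\varepsilon_i(L)$. Now (1) follows from~\eqref{e:hom}.

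If $T_j$ is maximal and in the same tube, then $\Hom_\mc(T_i,\tau T_j)=0$ and (1) give $\tau T_j\in\cw_{\tau T_i}$. Comparing quasi-lengths yields $j=i$, which proves (2).

Finally, $\Hom(P,-)$ is exact on regular modules, $\Hom(P,\tau T_i)\cong D\Ext^1(T_i,P)=0$, and $[S]=\delta-[\tau T_i]$. So $\dim\Hom(P,S)=\ef{P}{\delta}>0$, and (3) follows.
\end{proof}

\subsection{The weak denominator conjecture}

\begin{theorem}\label{t:denominator}
Two cluster variables of $\ma(Q)$ with the same denominator vector with respect to a given cluster are equal.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:BM} and Lemma~\ref{l:tube}~(1), non-initial cluster variables have nonnegative denominator vectors. So we need only consider $\den(x_M)=\den(x_N)$ with $M,N$ as in Section~\ref{ss:cluster}. By Theorems~\ref{t:BM} and~\ref{t:dimension}, it suffices to show that $\varepsilon(M)=\varepsilon(N)$.

This is clear if both modules are preprojective. It also holds if both are regular: for maximal $T_i$, the $i$-th entries of the two denominator vectors are $\varepsilon_i(M)$ and $\varepsilon_i(N)$ by Lemma~\ref{l:tube}~(1). By Lemma~\ref{l:tube}~(2), it remains to exclude the case where $M$ is preprojective, $N$ is regular and $\varepsilon(N)=e_i$. In this case $\dimv M_\Gamma=\dimv N_\Gamma-e_i$, so by~\eqref{e:dim},
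\[
\alpha_M-\beta_M=\alpha_N-\beta_N-s_i.
\]
Put $a=\alpha_M+\beta_M$ and $b=\alpha_N+\beta_N\pm s_i$. Then $a-b\in2K$. For one choice of the sign we have $q(b)\leq q(\alpha_N+\beta_N)+q(s_i)\leq2$. Since $q(a)\leq1$, Lemma~\ref{l:parity} applies and gives $\partial a=\pm\partial b$.

We claim that $\partial b=0$. Let $U\subseteq K\otimes\mathbb{Q}$ consist of the $w$ such that $\ef{P}{w}=0$ for all indecomposable preprojective summands $P$ of $T$. Its dimension is the number of indecomposable regular summands $R$ of $T$. The classes $[\tau R]$ are linearly independent, and they lie in $U$ because $\ef{P}{\tau R}=-\ef{R}{P}=0$. Hence they span $U$, and $\partial$ vanishes on $U$. Now $s_i\in U$ because $T_i$ is regular. Also $\alpha_N+\beta_N-[N]\in U$ by~\eqref{e:coordinates}, because $\Ext^1(P,N)=\Ext^1(P,\tau^{-1}N)=0$. Therefore $\partial b=\partial[N]=0$, as claimed.

Thus $\partial a=0$, and $tM$ and $f\tau^{-1}M$ are regular by Lemma~\ref{l:basic}~(3). A regular submodule of the preprojective module $M$ is zero, so $\alpha_M=0$. For any $P$ as above we obtain
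\[
\dim\Hom_\mc(P,N)=\dim\Hom_\mc(P,M)=-\ef{P}{\beta_M}=\dim\Ext^1(P,f\tau^{-1}M)=0.
\]
This contradicts Lemma~\ref{l:tube}~(3).
\end{proof}

\end{document}
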